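\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Optimal unitarity cutoff of a single scalar field\\ with non-minimal coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the scale of perturbative unitarity violation for a real scalar field with quartic coupling $\lambda$ and non-minimal coupling $\xi$, optimized over multi-particle channels. Flat coordinates on the target space extended by the conformal mode give the $\mathcal O(\lambda)$ amplitudes of the Jordan and Einstein frames for any number of legs. We bound the norm of the resulting $T$-matrix, including diagrams with spectators, from above and below, and the two bounds have the same exponent. For small $\lambda$ and large $\xi$, the cutoff is $\Lambda\simeq(\pi/\sqrt2)(\Mpl/\xi)\sqrt{\ln(1/\lambda)}$. Below this scale, no state with at most a power of $\ln(1/\lambda)$ particles violates unitarity at first order in $\lambda$. Above it, an explicit state does, and the violation survives the sum of all tree diagrams. The cutoff is parametrically lower than the six-point estimate, and asymptotically $2.6$ times lower than the bound from two-particle initial states. We also find that the connected $n\to n$ amplitudes, used alone, signal a violation where there is none.
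\end{abstract}

\tableofcontents

\section{Introduction}

Inflation~\cite{Inflation} accounts for the uniformity of the Universe on large scales and for the origin of its density fluctuations. Observations rule out a minimally coupled inflaton with the potential $\lambda\phi^4/4$, but this potential becomes viable once the term $\xi\phi^2R/2$ is added to the Lagrangian. Higgs inflation~\cite{BS} is the best known example. The measured fluctuation amplitude requires $\xi/\sqrt\lambda\simeq4\times10^4$, so $\xi$ is large unless $\lambda$ is tiny.

A large $\xi$ lowers the energy up to which perturbation theory can be used~\cite{BLT,BE,Hertzberg,BMSS}, which matters in particular for preheating~\cite{EJMN}. With several scalar fields, the curvature of the target space makes the $2\to2$ amplitudes grow, and the cutoff is of order $\Mpl/\xi$. With one field this growth cancels~\cite{Hertzberg}. The violation then comes from the potential and involves more particles.

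He, Hong, Mukaida and Nishiki~\cite{HHMN} recently showed that the six-point amplitude of the single-field model agrees in the Jordan and Einstein frames, and deduced a cutoff of order $\Mpl/[\sqrt\lambda(1+6\xi)]$. Steingasser, Hertzberg and Kaiser~\cite{SHK} obtained a stronger bound by summing the $2\to n$ processes. Both results are upper bounds on the cutoff from selected channels. They leave open which channel fails first, and at what energy.

In this paper we answer that question at weak coupling. For large $\xi$ the answer is
\begin{equation}\label{eq-intro}
\Lambda\simeq\frac{\pi}{\sqrt2}\,\frac{\Mpl}{\xi}\,\sqrt{\ln\frac1\lambda}~.
\end{equation}
The square root of a logarithm is familiar from Higgs effective field theories~\cite{FR,CL,CCLS}. What is new is the exact coefficient, which requires a bound that holds for all channels together with a state that saturates it. The coefficient depends on diagrams in which some particles do not take part in the interaction.

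In Sec.~\ref{sec-setup} we review the earlier estimates, define the cutoff and state the result precisely. Sec.~\ref{sec-frames} gives the amplitudes in both frames. We show in Sec.~\ref{sec-below} that no channel fails below the scale~\eqref{eq-intro}, and in Sec.~\ref{sec-above} that one fails just above it. We conclude in Sec.~\ref{sec-conclusion}. Technical steps are collected in the appendices.

\section{Non-minimally coupled scalar and its cutoff}\label{sec-setup}

The model is
\begin{equation}
S=\int\dd^4x\sqrt{-g_{\rm J}}\left[\frac{\Mpl^2}{2}\Omega^2R_{\rm J}-\frac12(\partial\phi)^2-\frac\lambda4\phi^4\right],\qquad \Omega^2=1+\xi\frac{\phi^2}{\Mpl^2}~.
\end{equation}
In the Einstein frame, $g_{\rm E}=\Omega^2g_{\rm J}$, the canonical field $\chi$ and its potential are given by
\begin{equation}\label{eq-chi}
\frac{\dd\chi}{\dd\phi}=\frac{\sqrt{1+\xi(1+6\xi)\phi^2/\Mpl^2}}{\Omega^2}~,\qquad U(\chi)=\frac{\lambda\phi^4}{4\Omega^4}~.
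\end{equation}
As in Ref.~\cite{HHMN}, we expand around $\phi=0$ and keep only the conformal mode of the metric~\cite{EMV}, $g_{\mu\nu}=\Phi^2\eta_{\mu\nu}/(6\Mpl^2)$. This mode appears on internal lines only. We also consider the \emph{decoupling limit} $\Mpl,\xi\to\infty$ at fixed $\Mpl/\xi$. All graviton exchange in the Einstein frame vanishes in this limit, so the results there do not rely on the truncation of the metric.

Let us recall what is known. The six-point amplitude of Ref.~\cite{HHMN} is $20\lambda(1+6\xi)^2/\Mpl^2$ at first order in $\lambda$, which gives a cutoff proportional to $\lambda^{-1/2}$. Amplitudes with more legs are expected to weaken this dependence~\cite{Hertzberg,BMSS,HHMN}. Indeed, the sum over $2\to n$ processes in Ref.~\cite{SHK} gives about $20\,\Mpl/\xi$ at $\lambda\sim10^{-5}$. For a non-analytic Higgs potential, Falkowski and Rattazzi~\cite{FR} found that the analogous sum grows as the exponential of $E^2$, where $E$ is the center-of-mass energy. The scale of such growth is set by the nearest singularity in the complex field plane~\cite{CCLS}.

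Chang and Luty~\cite{CL} pointed out that multi-particle initial states give stronger bounds, and their method has been applied to inflation in Ref.~\cite{DUZ}. One averages the connected amplitude $\mathcal M_{n+l}$ over phase space. For a contact interaction this gives
\begin{equation}\label{eq-connected}
\hat{\mathcal M}_{n\to l}=\mathcal M_{n+l}\sqrt{\frac{\Pi_n\Pi_l}{n!\,l!}}~,\qquad
\Pi_n=\frac{(E/4\pi)^{2n-4}}{8\pi\,(n-1)!\,(n-2)!}~,
\end{equation}
and one requires $|\hat{\mathcal M}_{n\to l}|\le1$. However, unitarity constrains the whole of $S=1+iT$ and not its connected part. The whole matrix contains diagrams with spectators. These are subleading for $E\to\infty$ at fixed $n$~\cite{ACCL}, but the most dangerous $n$ grows like $E^2$, and we will see that they then change the exponent.

We therefore work with the complete $\mathcal O(\lambda)$ term $T_1$ of $T$. Let $\|A\|_{E,N}$ be the norm of an operator $A$ compressed to the states with energy $H\le E$ and at most $N$ particles. By Lorentz invariance, it makes no difference for $T_1$ whether $E$ bounds the energy or the invariant mass. We define
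\begin{equation}\label{eq-def}
\Lambda\equiv\inf\{E:\ \|T_1\|_{E,N}\ge1\}~.
\end{equation}
This is the criterion proposed in Ref.~\cite{FR}, where it is evaluated on a two-particle state. Some limit on $N$ is necessary. Even in the renormalizable $\lambda\phi^4$ theory the norm is of order $\lambda N^2$ at every energy, an effect unrelated to $\xi$. We write $L\equiv\ln(1/\lambda)$ and allow any $N$ with $L\le N\le L^p$, for an arbitrary fixed $p\ge1$. The result will depend neither on this choice nor on the threshold in Eq.~\eqref{eq-def}.

To state the result, we introduce
\begin{equation}\label{eq-rho}
\alpha\equiv\sqrt{1+\frac1{6\xi}}~,\qquad
\rho\equiv\sqrt6\,\Mpl\tan\frac{\pi(\alpha-1)}2=\frac{\pi\Mpl}{4\sqrt6\,\xi}\left[1+\mathcal O(\xi^{-1})\right].
\end{equation}
Take any fixed $\xi\ge1$, or the decoupling limit, and let $G=E^2/(48\rho^2)$. We will prove
\begin{align}
\|T_1\|_{E,N}&\le C\lambda N^2(1+G)^5\,e^{G} &&\text{for all $E$ and $N$,}\label{eq-upper}\\
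\|T_1\|_{E,N}&\ge\lambda\,e^{G-C\sqrt{G\ln G}} &&\text{for large $G$ and $N\ge0.85\,G$.}\label{eq-lower}
\end{align}
Here and below, $C$ and $c$ denote positive constants that depend at most on $\xi$ and may change from line to line. The two bounds give, as $\lambda\to0$,
\begin{equation}\label{eq-main}
\boxed{\ \Lambda=4\sqrt3\,\rho\,\sqrt{\ln\frac1\lambda}\;\left[1+\mathcal O\!\left(\sqrt{\frac{\ln L}{L}}\right)\right]\ }
\end{equation}
which reduces to Eq.~\eqref{eq-intro} for large $\xi$.

\section{Jordan and Einstein frames}\label{sec-frames}

We first need the amplitudes with any number of legs. The conformal modes of the two frames are related by $\Phi_{\rm E}=\Omega\Phi_{\rm J}$. With $\theta\equiv\chi/(\sqrt6\Mpl)$, the Lagrangians of the two frames~\cite{HHMN} are the same function written in different variables:
\begin{align}
\mathcal L&=\frac{\Omega^2}{2}(\partial\Phi_{\rm J})^2+\frac{\xi\phi\Phi_{\rm J}}{\Mpl^2}\partial\phi\cdot\partial\Phi_{\rm J}-\frac{\Phi_{\rm J}^2}{12\Mpl^2}(\partial\phi)^2-\frac{\lambda\Phi_{\rm J}^4\phi^4}{144\Mpl^4}\nonumber\\
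&=\frac12(\partial\Phi_{\rm E})^2-\frac12\Phi_{\rm E}^2(\partial\theta)^2-\frac{\Phi_{\rm E}^4}{36\Mpl^4}U(\chi)~.
\end{align}
The target space is flat, as noted in Ref.~\cite{HHMN}. Its Cartesian coordinates are $X=\Phi_{\rm E}\cosh\theta$ and $Y=\Phi_{\rm E}\sinh\theta$, as in the conformal formulation of inflation~\cite{KL}. In these coordinates
\begin{equation}\label{eq-flat}
\mathcal L=\frac12(\partial X)^2-\frac12(\partial Y)^2-\W(X,Y)~,\qquad
\W=\frac{X^4}{36\Mpl^4}\,W\!\left(\frac{\sqrt6\Mpl Y}{X}\right),
\end{equation}
where
\begin{equation}\label{eq-W}
W(y)=\left(1-\frac{y^2}{6\Mpl^2}\right)^{2}U\!\left(\sqrt6\Mpl\artanh\frac{y}{\sqrt6\Mpl}\right).
\end{equation}
The vacuum is $(X,Y)=(\sqrt6\Mpl,0)$. In the decoupling limit $X$ drops out and $W=U$.

The change of variables from either frame to $(X,Y)$ is local, and its linear part at the vacuum is the identity. It therefore leaves on-shell tree amplitudes unchanged~\cite{CWZ}. Every vertex of Eq.~\eqref{eq-flat} is proportional to $\lambda$, so a first-order tree has a single vertex. Hence, in both frames and for every $\xi$, the amplitude with $j$ scalar legs is
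\begin{equation}\label{eq-allj}
\mathcal M_j=-w_j+\mathcal O(\lambda^2)~,\qquad w_j\equiv W^{(j)}(0)~.
\end{equation}
Expanding Eq.~\eqref{eq-W}, we find
\begin{equation}
\frac{W}{\lambda}=\frac{y^4}{4}-\frac{(1+6\xi)^2}{36\Mpl^2}y^6+\frac{(1+6\xi)^3(18\xi-1)}{720\Mpl^4}y^8+\cdots~.
\end{equation}
The second term reproduces the six-point amplitude of Ref.~\cite{HHMN}. The third gives $\mathcal M_8=-56\lambda(1+6\xi)^3(18\xi-1)/\Mpl^4$. At the conformal value $\xi=-1/6$, Eq.~\eqref{eq-chi} gives $\phi=y$, so that $W=\lambda y^4/4$ and all higher contact amplitudes vanish.

The behavior at large $j$ is controlled by the singularities of $W$. From now on we take $\xi\ge1$ or the decoupling limit, and use units in which $\rho=1$. In Appendix~\ref{app-analytic} we show that $W$ is analytic and bounded in the disk $|y|\le2$, apart from two cuts that start at $y=\pm i$ and run along the imaginary axis. Cauchy's formula then takes the form
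\begin{equation}\label{eq-disp}
w_j=\int_0^\infty\dd\nu\,m(\nu)\re\left[(i\nu)^j\right]+\frac{j!}{2\pi i}\oint_{|\zeta|=2}\frac{W(\zeta)}{\zeta^{j+1}}\dd\zeta~,
\end{equation}
where
\begin{equation}\label{eq-m}
|m(\nu)|\le C\lambda e^{-\nu}~,\qquad m(\nu)=B\lambda\,\nu^{-5/3}e^{-\nu}\,[1+o(1)]\quad(\nu\to\infty)~,
\end{equation}
with a constant $B>0$. In particular, $|w_j|\simeq B\lambda\,j!\,j^{-5/3}$ for large even $j$.

\section{Below the cutoff}\label{sec-below}

In this section we prove Eq.~\eqref{eq-upper}. We split the free field into its annihilation part $Y^+(x)=\int\dd\mu\,e^{ikx}a(k)$ and its creation part $Y^-=(Y^+)^\dagger$. Here $\dd\mu=\dd^3k/[(2\pi)^32\omega]$, which equals $\omega\,\dd\omega/4\pi^2$ on isotropic functions. Then
\begin{equation}\label{eq-T1}
T_1=-\int\dd^4x:\!W(Y)\!:\;=-\sum_{j,l\ge2}\frac{w_{j+l}}{j!\,l!}\int\dd^4x\,(Y^-)^j(Y^+)^l~.
\end{equation}
The terms with $j\le1$ or $l\le1$ have no phase space and have been dropped. Acting on Fock space, Eq.~\eqref{eq-T1} automatically includes all diagrams with spectators.

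For complex $\kappa$, let $\V(\kappa)$ be the sum in Eq.~\eqref{eq-T1} with $-w_{j+l}$ replaced by $\kappa^{j+l}$. Taylor's formula gives
\begin{equation}\label{eq-V}
\V(\kappa)=\kappa^4\int_0^1\dd s\int_0^1\dd s'\,(1-s)(1-s')\int\dd^4x\,(Y^-)^2\,e^{s\kappa Y^-}e^{s'\kappa Y^+}(Y^+)^2~.
\end{equation}
With $\gamma=\arg\zeta$, Eq.~\eqref{eq-disp} becomes
\begin{equation}\label{eq-Trep}
T_1=-\int_0^\infty\dd\nu\,m(\nu)\frac{\V(i\nu)+\V(-i\nu)}2-\oint_{|\zeta|=2}\frac{W(\zeta)\,\dd\zeta}{2\pi i}\int_0^\infty\dd\nu\,e^{-i\gamma-2\nu}\,\V(\nu e^{-i\gamma})~.
\end{equation}
Between states with at most $N$ particles, $\V$ is a polynomial in $\kappa$, so the sums and integrals may be interchanged. Note that $\V$ commutes with $H$.

We bound $\V$ by placing a factor $e^{-\beta H/2}$ on each side, with $\beta>0$ arbitrary. Let $q=e^{-\beta\omega}$, and let $Y_\beta^\pm$ be $Y^\pm$ with each mode multiplied by $\sqrt q$. The integrand of Eq.~\eqref{eq-V} becomes
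\begin{equation}
(Y_\beta^-)^2\left[e^{s\kappa Y_\beta^-}\,e^{-\beta H}\,e^{s'\kappa Y_\beta^+}\right](Y_\beta^+)^2~.
\end{equation}
The operator in brackets is Gaussian. In Appendix~\ref{app-operator} we show that its norm, for $\vartheta=\arg\kappa$, is at most
\begin{equation}\label{eq-gauss}
\exp\left\{\frac{|\kappa|^2}{\beta^2}\left[\frac{s^2+s'^2}{64}+\frac{ss'\cos2\vartheta}{96}\right]\right\}\le\exp\frac{c_\vartheta|\kappa|^2}{\beta^2}~,\qquad c_\vartheta\equiv\frac{3+\cos2\vartheta}{96}~.
\end{equation}
The inequality holds because the exponent is convex in $(s,s')$, and its largest value on the corners of the unit square is at $s=s'=1$. We also show there that a state $\Psi$ with at most $N$ particles satisfies
\begin{equation}\label{eq-two}
\int\dd^4x\,\big\|(Y_\beta^+(x))^2\Psi\big\|^2\le\frac{N(N-1)}{8\pi}\|\Psi\|^2\qquad(\beta\ge0)~.
\end{equation}
The Cauchy--Schwarz inequality in $x$ now gives
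\begin{equation}\label{eq-canonical}
\big\|e^{-\beta H}\V(\kappa)\big\|_{\infty,N}\le\frac{N^2|\kappa|^4}{32\pi}\exp\frac{c_\vartheta|\kappa|^2}{\beta^2}~.
\end{equation}
Multiplying by $e^{\beta E}$ and minimizing over $\beta$, we obtain
\begin{equation}\label{eq-micro}
\|\V(\kappa)\|_{E,N}\le\frac{N^2|\kappa|^4}{32\pi}\exp\left[3\left(\frac{c_\vartheta E^2|\kappa|^2}{4}\right)^{1/3}\right].
\end{equation}

In the first term of Eq.~\eqref{eq-Trep} we have $c_\vartheta=1/48$. Setting $\nu=2Gr$ and including the factor $e^{-\nu}$ from $m(\nu)$, the exponent is
\begin{equation}\label{eq-concave}
G\left(3r^{2/3}-2r\right).
\end{equation}
This is strictly concave in $r$, with maximum $G$ at $r=1$. The integral over $\nu$ is therefore at most $C\lambda N^2(1+G)^5e^G$. In the second term, $c_\vartheta\le1/24$ and the damping factor is $e^{-2\nu}$, so the same bound holds with $e^{G/2}$ in place of $e^G$. This proves Eq.~\eqref{eq-upper}.

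We can now compare with the earlier criteria. Inserting $|w_j|\simeq B\lambda\,j!\,j^{-5/3}$ in Eq.~\eqref{eq-connected} and using Stirling's formula, we find, up to powers of $E$,
\begin{equation}
\sum_l|\hat{\mathcal M}_{2\to l}|^2\sim\lambda^2e^{E^2/16\pi^2}~,\qquad\max_n|\hat{\mathcal M}_{n\to n}|\sim\lambda\,e^{E^2/4\pi^2}~.
\end{equation}
The first quantity is the one used in Refs.~\cite{SHK,FR}. It reaches unity at $E\simeq4\sqrt2\pi\sqrt L$, which exceeds Eq.~\eqref{eq-main} by the factor $\pi\sqrt{2/3}\simeq2.57$. The second reaches unity at $E\simeq2\pi\sqrt L$, with $n\simeq L$. At that energy, however, Eq.~\eqref{eq-upper} gives
\begin{equation}
\|T_1\|_{E,N}\le\lambda^{1-\pi^2/12+o(1)}\to0~.
\end{equation}
The large connected amplitude is thus cancelled by the spectator diagrams, and it does not indicate a violation of unitarity.

\section{Above the cutoff}\label{sec-above}

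\subsection{Saturating state}

We now construct a state that saturates the exponent in Eq.~\eqref{eq-upper}. We will use the alternating sums $\eta_1=\ln2$, $\eta_2=\pi^2/12$ and $\eta_3=3\zeta(3)/4$. For a large integer $n$, define
\begin{equation}
b=\frac{\eta_2}{\eta_1}-1=0.1865\ldots~,\qquad G=(1+b)n~,\qquad E_0=\sqrt{48G}~,\qquad\beta=\frac{2G}{E_0}~.
\end{equation}
Let $\Psi$ be the normalized state in which all $n$ particles have the wave function proportional to $\sqrt q/(1+q)$. Then $e^{-\beta H/2}\Psi$ is a product state with a Fermi--Dirac profile. Expanding the integrands in powers of $q$, one finds
\begin{equation}\label{eq-state}
e^{-\beta H/2}\Psi=b^{n/2}\,g^{\otimes n}~,\qquad g(k)\propto\frac1{e^{\beta\omega}+1}~,\qquad|g(x)|^2\le g(0)^2=\frac1{4bn}~.
\end{equation}
Here $g(k)$ is normalized, $g(x)=\int\dd\mu\,e^{ikx}g(k)$, and $g(0)$ is the value at $x=0$.

In the state $\Psi$, the variable $\Delta\equiv H/E_0-1$ is the average of $n$ independent variables. They have exponential tails, mean zero, and variance $v=3\eta_1\eta_3/(2\eta_2^2)-1=0.3856\ldots$. Chernoff's bound gives $\mathrm{Prob}(|\Delta|\ge\epsilon)\le2\exp[-n\epsilon^2(1-\mathcal O(\epsilon))/2v]$. Since $1/[2v(1+b)]=1.09\ldots$, there is a fixed $\delta\in(0,1/4]$ such that
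\begin{equation}\label{eq-chernoff}
\mathrm{Prob}(|\Delta|\ge\epsilon)\le2e^{-1.05\,G\epsilon^2}\qquad(0\le\epsilon\le\delta)~.
\end{equation}
Let $\tilde T$ be the part of the first term in Eq.~\eqref{eq-Trep} with $|\nu/2G-1|\le\delta$. For an operator $A$ that commutes with $H$, we abbreviate $[A]\equiv\langle\Psi|e^{-\beta H}A|\Psi\rangle$. We first estimate $[\tilde T]$ and then remove the unwanted energies.

The sum over spectators in a product state gives a Laguerre polynomial:
\begin{equation}\label{eq-laguerre}
[\V(\pm i\nu)]=b^n\int\dd^4x\;\ell_n\!\left(\nu^2|g(x)|^2\right),\qquad
\ell_n(u)=\sum_{j=2}^n\binom nj\frac{(-u)^j}{j!}=L_n(u)-1+nu~.
\end{equation}
We use three standard facts. The zeros of $L_n$ lie below $4n+3$~\cite[Thm.~6.31.2]{Szego}. For $u\ge0$, one has $|L_n''(u)|\le\binom n2e^{u/2}$~\cite[Eq.~18.14.8]{DLMF}. Finally, for fixed $0<b<1$, the Plancherel--Rotach formula~\cite[Thm.~8.22.8]{Szego} implies
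\begin{equation}\label{eq-PR}
(-1)^nL_n(u)\ge c\,n^{-1/2}\,b^{-n}e^{(1+b)n}\qquad\text{for}\quad u=\frac{(1+b)^2}{b}\,n+\mathcal O(1)~.
\end{equation}

By Eq.~\eqref{eq-state}, the argument of $\ell_n$ lies in the range~\eqref{eq-PR} when $|\nu-2G|\le1$ and all $|x^\mu|\le\beta/n$. By Eq.~\eqref{eq-m}, $m(\nu)$ is positive throughout the range of $\tilde T$. This region therefore contributes at least $\lambda n^{-C}e^{-2G}e^{G}$ to $(-1)^{n+1}[\tilde T]$.

The other regions cannot cancel it. The first two facts give $(-1)^n\ell_n(u)\ge-2n^2u^2e^{2n}$ for all $u\ge0$. Moreover, Eq.~\eqref{eq-two} gives $\int\dd^4x\,|g|^4\le1/8\pi$. Contributions of the opposite sign are thus bounded by
\begin{equation}
\lambda n^Cb^ne^{2n-2G(1-\delta)}\le\lambda n^Ce^{-G-n/4}~,
\end{equation}
where we used $2+\ln b-(1+b)/2<-1/4$. We conclude that
\begin{equation}\label{eq-step1}
\big|[\tilde T]\big|\ge\lambda n^{-C}e^{-G}~.
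\end{equation}

Next we restrict the energy. Let $\epsilon=K\sqrt{\ln n/n}$, with a constant $K$ to be chosen. Let $0\le f\le1$ be a fixed smooth function of $\Delta/\epsilon$ that equals one for $|\Delta|\le\epsilon$ and zero for $|\Delta|\ge2\epsilon$.

Divide the range $\epsilon\le|\Delta|\le\delta$ into intervals of width at most $1/n$. On each interval, Eq.~\eqref{eq-micro} bounds the norm of $e^{-\beta H}\tilde T$ by
\begin{equation}
\lambda n^Ce^{-2G(1+\Delta)+G(1+\Delta)^2}=\lambda n^Ce^{-G+G\Delta^2}~.
\end{equation}
For $|\Delta|>\delta$ we use Eq.~\eqref{eq-canonical} instead. It bounds the same norm by $\lambda n^C\max_{|r-1|\le\delta}e^{G(r^2-2r)}=\lambda n^Ce^{-G+G\delta^2}$. Weighting these norms with the probabilities~\eqref{eq-chernoff}, we obtain
\begin{equation}\label{eq-step2}
\big|[(1-f^2)\tilde T]\big|\le\lambda n^Ce^{-G}\left(e^{-0.05\,G\epsilon^2}+e^{-0.05\,G\delta^2}\right).
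\end{equation}
We fix $K$ so large that this is negligible compared with Eq.~\eqref{eq-step1}.

On the support of $f$ we have $H\le E_0(1+2\epsilon)$ and $e^{-\beta H}\le e^{-2G+4G\epsilon}$. The operator $T_1-\tilde T$ consists of the region $|r-1|>\delta$ and the circle term. By the strict concavity of Eq.~\eqref{eq-concave} and the bound on the circle term, its norm on this support is at most $\lambda e^{(1-c)G}$ for large $n$. Hence $|[f^2(T_1-\tilde T)]|\le\lambda e^{-G-cG+4G\epsilon}$, which is also negligible. Altogether,
\begin{equation}\label{eq-step3}
\big|[f^2T_1]\big|\ge\lambda n^{-C}e^{-G}~.
\end{equation}
Let $\Psi_*$ be the normalization of $fe^{-\beta H/2}\Psi$, whose squared norm is at most $e^{-2G+4G\epsilon}$. Then
\begin{equation}\label{eq-violation}
|\langle\Psi_*|T_1|\Psi_*\rangle|\ge\lambda\,e^{G-C\sqrt{G\ln G}}~.
\end{equation}
This state has $n<0.85\,G$ particles and energy at most $E_0(1+2\epsilon)$. For a given $E$, we take the largest $n$ with $E_0(1+2\epsilon)\le E$. This proves Eq.~\eqref{eq-lower}, and with it our main result~\eqref{eq-main}.

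\subsection{Higher orders}

The number of tree diagrams grows quickly with $n$, and many of them have poles in the physical region. We should therefore check that they do not undo the violation. Let $T_{\rm tree}$ be the sum of all connected and disconnected tree diagrams, to all orders in $\lambda$. In Appendix~\ref{app-trees} we prove that, for large $n$ and $G\le3L/2$,
\begin{equation}\label{eq-remainder}
\big|[f^2(T_{\rm tree}-T_1)]\big|\le\lambda^2n^Ce^{-G/2}~.
\end{equation}
Relative to Eq.~\eqref{eq-step3}, this is at most $\lambda n^Ce^{G/2}$, which tends to zero. So Eq.~\eqref{eq-violation} holds for $T_{\rm tree}$ as well.

A unitary $S$-matrix obeys $|\langle\Psi_*|T|\Psi_*\rangle|\le2$. The complete tree-level $S$-matrix breaks this inequality at $G=L+\mathcal O(\sqrt{L\ln L})$, that is, at the scale~\eqref{eq-main}. The state responsible contains $n\simeq(12\ln2/\pi^2)L$ particles.

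\subsection{Finite coupling}

The correction in Eq.~\eqref{eq-main} decreases slowly, so an explicit bound at finite $\lambda$ is also useful. Here we work at first order in the decoupling limit, and restore the units. We write
\begin{equation}\label{eq-dn}
U'(\chi)=\lambda\sum_{n\ge2}(-1)^nd_n\left(\frac\xi\Mpl\right)^{2n-4}\chi^{2n-1}~.
\end{equation}
Inverting Eq.~\eqref{eq-chi} as a series gives $d_2=1$, $d_3=6$, $d_4=216/5$ and $d_5=2368/7$, in agreement with Ref.~\cite{SHK}. We show in Appendix~\ref{app-analytic} that $d_{n+1}/d_n$ is nondecreasing. Hence $d_n\ge d_5(1480/189)^{n-5}$ for $n\ge5$.

Spectators can be excluded by a suitable choice of states. Divide momentum space into small cells, and give each cell one of two colors at random. Put all $n$ initial particles in cells of the first color and all $n$ final particles in cells of the second, with otherwise constant wave functions on phase space. The two states are orthogonal, and only the connected amplitude contributes. As the cells shrink, the probability that two momenta share a cell tends to zero. The fraction of phase space occupied by each state therefore tends to $2^{-n}$ in mean square. It follows that, for $N\ge n$,
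\begin{equation}
\|T_1\|_{E,N}\ge2^{-n}|\hat{\mathcal M}_{n\to n}|=\frac{\lambda}{8\pi}\binom{2n-1}{n}\frac{d_n}{2^n(n-2)!}\left(\frac{\xi E}{4\pi\Mpl}\right)^{2n-4}.
\end{equation}
For $n=20$ we have $d_{20}>8.63\times10^{15}$, and the coefficient of the last factor exceeds $3500\,\lambda$. Thus, for $N\ge20$,
\begin{equation}\label{eq-finite}
\Lambda<10.1\,\lambda^{-1/36}\,\frac{\Mpl}{\xi}~.
\end{equation}
At $\lambda=10^{-5}$ this gives $\Lambda<14\,\Mpl/\xi$, to be compared with about $20\,\Mpl/\xi$ in Ref.~\cite{SHK}.

\section{Conclusion and outlook}\label{sec-conclusion}

We have extended the frame-independent six-point amplitude of Ref.~\cite{HHMN} to any number of legs at first order in $\lambda$, and determined the growth of the complete first-order $T$-matrix. Its norm is $\lambda\exp[E^2/48\rho^2]$ to leading order in the exponent, where $\pm i\rho$ are the nearest branch points of the potential. The cutoff is therefore $4\sqrt3\,\rho\sqrt{\ln(1/\lambda)}$. It diverges as $\lambda\to0$, as it must, but far more slowly than $\lambda^{-1/2}$.

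Our statements have the following limits. The violation above $\Lambda$ is established for the sum of all trees, whereas its absence below $\Lambda$ is established at first order in $\lambda$. Loops are not included, so $\Lambda$ marks the failure of the tree approximation and says nothing about how unitarity is restored. At finite $\xi$ we have omitted spin-two exchange, as in Ref.~\cite{HHMN}. The physical use of Eq.~\eqref{eq-main} thus requires $\Lambda\ll\Mpl$, or $\xi\gg\sqrt{\ln(1/\lambda)}$.

The bound~\eqref{eq-micro} does not depend on the potential. Its dependence on $\vartheta$ suggests that the direction of the nearest singularity matters as well as its distance, which may be worth examining in Higgs effective field theories. It would also be interesting to relate our saturating state to the collective effects found in preheating~\cite{LMY}. We leave these questions for future work.

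\appendix

\section{Analytic structure}\label{app-analytic}

\subsection{Branch points}

Here we set $\Mpl=1$ and $a=\xi(1+6\xi)$. By Eq.~\eqref{eq-chi}, $\theta(\phi)$ is a Schwarz--Christoffel map of the half-plane $\re\phi>0$. We follow the boundary $\phi=ip$ upward. For $0<p<a^{-1/2}$, $\theta$ rises along the imaginary axis to $i\theta_*$, where
\begin{equation}
\theta_*=\frac1{\sqrt6}\int_0^{a^{-1/2}}\frac{\sqrt{1-ap^2}}{1-\xi p^2}\,\dd p=\frac\pi2(\alpha-1)~.
\end{equation}
There the boundary turns, with interior angle $3\pi/2$, and runs to $\re\theta=-\infty$. The pole of $\dd\theta/\dd\phi$ at $p=\xi^{-1/2}$ has residue $1/2$ and raises $\im\theta$ by $\pi/2$. The boundary then returns to $\re\theta=+\infty$. The lower half is the mirror image. The half-plane is therefore mapped one-to-one onto the polygon
\begin{equation}
\{|\im\theta|<\pi\alpha/2\}\setminus\{\re\theta\le0,\ |\im\theta|\le\theta_*\}~.
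\end{equation}
The poles of $U$ at $\phi=\pm i\xi^{-1/2}$ correspond to $\theta=\infty$.

The disk $|y|<\sqrt6$ corresponds to the strip $|\im\theta|<\pi/4$, whose right half lies in the polygon. So $W$ is analytic in the right half of the disk and continuous up to the imaginary axis. It is real on the segment between $\pm i\rho$, where $\rho=\sqrt6\tan\theta_*$. By reflection, it extends to an even analytic function on the disk cut from $\pm i\rho$ outward. For $\xi\ge1$ we have $\theta_*<0.13$, so the disk $|y|\le2\rho$ lies inside this one. In the decoupling limit the same argument applies to $\chi(\phi)$, whose image is the plane with a half-strip removed.

Near $\phi_*=ia^{-1/2}$, we have $i\theta_*-\theta\propto(\phi_*-\phi)^{3/2}$. Moreover, $U=\lambda p^4/[4(1-\xi p^2)^2]$ has a positive derivative in $p$ at that point. In units with $\rho=1$, it follows that
\begin{equation}
W(i\tau)=W(i)-B'\lambda(1-\tau)^{2/3}+\mathcal O(\lambda|1-\tau|)~,\qquad B'>0~.
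\end{equation}
On the right side of the cut we therefore have, as $\tau\to1^+$,
\begin{equation}
\sigma(\tau)\equiv-\frac2\pi\im W(i\tau+0)=\frac{\sqrt3}{\pi}B'\lambda(\tau-1)^{2/3}\,[1+o(1)]~.
\end{equation}
In Cauchy's formula for $w_j$, the two cuts contribute $j!\re(i^j)\int_1^2\sigma(\tau)\tau^{-j-1}\dd\tau$. This gives Eq.~\eqref{eq-disp} with $m(\nu)=\int_1^2\sigma(\tau)e^{-\nu\tau}\dd\tau$. Watson's lemma then gives Eq.~\eqref{eq-m}.

\subsection{Positivity}

In the decoupling limit, set $F=\Mpl/(\sqrt6\xi)$ and $\phi=F\sinh s$. Then
\begin{equation}
z\equiv\frac{4\chi}{F}=2s+\sinh2s~,\qquad U'(\chi)=\lambda F^3\left[\frac z2-h(z)\right],\qquad h\equiv s+\tanh s~.
\end{equation}
By the previous subsection, $\re z>0$ implies $\re\phi>0$, that is, $\re s>0$ and $|\im s|<\pi/2$. Hence $\re h>0$ there. Since $h$ is odd and regular near the origin, its Herglotz representation is
\begin{equation}
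h(z)=h_\infty z+\int\frac{z\,\dd\varrho(\tau)}{z^2+\tau^2}~,
\end{equation}
with a positive measure $\varrho$ supported away from $\tau=0$. For $n\ge2$, the coefficient of $z^{2n-1}$ in $-h$ is $(-1)^n\int\tau^{-2n}\dd\varrho$. The $d_n$ in Eq.~\eqref{eq-dn} are thus moments of a positive measure, and the Cauchy--Schwarz inequality gives $d_{n+1}^2\le d_nd_{n+2}$.

\section{Operator bounds}\label{app-operator}

Consider one oscillator, with number operator $\hat n$, $0<q<1$, and unitary displacement operators $D(u)=e^{ua^\dagger-\bar ua}$. Normal ordering gives
\begin{equation}
D(u)\,q^{\hat n}D(u')^\dagger=e^{-(|u|^2+|u'|^2)/2+q\bar uu'}\;e^{za^\dagger}q^{\hat n}e^{z'a}~,\qquad z=u-qu'~,\quad\bar z'=u'-qu~.
\end{equation}
The left-hand side has norm one. Solving for $u$ and $u'$, we obtain
\begin{equation}
\big\|e^{za^\dagger}q^{\hat n}e^{z'a}\big\|=\exp\frac{|z|^2+|z'|^2+2q\re(zz')}{2(1-q^2)}~.
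\end{equation}
The same identity holds for the field, with the exponents integrated over modes. To keep the displacements square integrable at small $\omega$, we first replace $q^{\hat n}$ by $(\varsigma q)^{\hat n}$ with $\varsigma<1$, and let $\varsigma\to1$ in the resulting bound. By translation invariance we may take $x=0$, so that $z=s\kappa\sqrt q$ and $z'=s'\kappa\sqrt q$. Since $\int\dd\mu\,q^j=1/(4\pi^2\beta^2j^2)$, we have
\begin{equation}
\int\dd\mu\,\frac{q}{1-q^2}=\frac1{32\beta^2}~,\qquad\int\dd\mu\,\frac{q^2}{1-q^2}=\frac1{96\beta^2}~.
\end{equation}
This proves Eq.~\eqref{eq-gauss}.

Equation~\eqref{eq-two} follows from the Cauchy--Schwarz proof of the Strichartz inequality~\cite{Foschi}. For an $n$-particle wave function $\Psi$, fix the momenta $k_3,\ldots,k_n$. Plancherel's theorem gives
\begin{align}
\int\dd^4x\left|\int\dd\mu_1\dd\mu_2\,e^{i(k_1+k_2)x}\Psi\right|^2
&=\int\frac{\dd^4P}{(2\pi)^4}\left|\int\dd\Pi_2(P)\,\Psi\right|^2\nonumber\\
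&\le\frac1{8\pi}\int\dd\mu_1\dd\mu_2\,|\Psi|^2~,
\end{align}
because the two-body phase space has volume $1/8\pi$. The factors $\sqrt q\le1$ can only decrease the right-hand side. Integrating over the remaining momenta, including the factor $n(n-1)$ and summing over $n\le N$, we obtain Eq.~\eqref{eq-two}.

\section{Summation of tree diagrams}\label{app-trees}

Let $g_t=e^{itH}g$. We use the generating functional of Ref.~\cite{AFS}. Between unnormalized coherent states, the tree-level $S$-matrix is
\begin{equation}\label{eq-coherent}
\langle0|e^{z'a(g_t)}\,S_{\rm tree}\,e^{za^\dagger(g)}|0\rangle=\exp\left[zz'\langle g_t,g\rangle+iI\right].
\end{equation}
Here $I$ is the sum of the connected trees evaluated on the free field $Y_0=zg(x)+z'\,\overline{g_t(x)}$. It is given by
\begin{equation}\label{eq-classical}
\psi=\mathcal D\,\nabla\W~,\qquad I=\int\dd^4x\left[\frac12\psi\cdot\nabla\W-\W\right],
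\end{equation}
where $\W$ is evaluated at $(X,Y)=(\sqrt6\Mpl,Y_0)+\psi$, and $\mathcal D$ is the inverse of the kinetic operator with the Feynman prescription. The first-order term is $I_1=-\int\dd^4x\,W(Y_0)$.

Take $|z|,|z'|\le0.9/[2g(0)]$, so that $|Y_0|\le0.9$. We measure $x$ in units of $\beta$. Then $g(x)/g(0)$ is a fixed function, the equation for $\psi$ has the small parameter $\lambda\beta^2$, and $I$ has the prefactor $\lambda\beta^4$. Both parameters tend to zero, because $\beta^2=G/12\le L/8$.

Let $\mathcal B$ be the Sobolev space of functions whose derivatives up to second order lie in $L^4(\mathbb R^4)$. Its norm controls the supremum norm. By Eq.~\eqref{eq-two}, applied to $g$ and its derivatives, $Y_0$ is bounded in $\mathcal B$ uniformly in $n$ and $t$.

The inequality of Kenig, Ruiz and Sogge~\cite{KRS} states that $\|u\|_{L^4}\le C\|(\Box+\varkappa)u\|_{L^{4/3}}$ in four dimensions, uniformly in $\varkappa\in\mathbb C$. Hence $\mathcal D$ maps $L^{4/3}$ boundedly to $L^4$. It also commutes with derivatives.

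By Eq.~\eqref{eq-flat}, $\nabla\W$ is analytic for $|Y|\le0.95$ and $X$ close to its vacuum value, and it vanishes to third order at the vacuum. Each of its spacetime derivatives up to second order is therefore bounded by a sum of products of three $L^4$ functions. The same is true for the difference of $\nabla\W$ at two values of $\psi$, with one factor linear in their difference. By H\"older's inequality, the map $\psi\mapsto\mathcal D\nabla\W$ sends a small fixed ball of $\mathcal B$ into itself, with Lipschitz constant $\mathcal O(\lambda\beta^2)$.

The fixed point of this contraction is analytic in $z$ and $z'$, and its Taylor series is the sum of trees. It obeys $\|\psi\|_{\mathcal B}\le C\lambda\beta^2$. Thus $|I|\le C\lambda\beta^4$ and $|I-I_1|\le C\lambda^2\beta^6$, so that
\begin{equation}
|e^{iI}-1-iI_1|\le C\lambda^2\beta^8~.
\end{equation}
The $n\to n$ matrix element is $n!$ times the coefficient of $(zz')^n$ in Eq.~\eqref{eq-coherent}. By Eq.~\eqref{eq-state}, $|zz'|=0.81\,bn$ on the boundary of our domain. Cauchy's estimate then gives, uniformly in $t$,
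\begin{align}
b^n\left|\langle g_t^{\otimes n}|T_{\rm tree}-T_1|g^{\otimes n}\rangle\right|
&\le C\lambda^2\beta^8\,n!\,(0.81\,n)^{-n}e^{0.81\,bn}\nonumber\\
&\le\lambda^2n^Ce^{-0.63\,n}\le\lambda^2n^Ce^{-G/2}~.
\end{align}
Finally, $f^2$ is a Fourier integral of $e^{-itH}$ with a kernel whose $L^1$ norm does not depend on $n$. Integrating the last inequality against this kernel proves Eq.~\eqref{eq-remainder}.

\begin{thebibliography}{99}
\bibitem{Inflation} A.~A.~Starobinsky, Phys.\ Lett.\ B 91 (1980) 99; K.~Sato, Mon.\ Not.\ R.\ Astron.\ Soc.\ 195 (1981) 467; A.~H.~Guth, Phys.\ Rev.\ D 23 (1981) 347.
\bibitem{BS} F.~Bezrukov and M.~Shaposhnikov, arXiv:0710.3755.
\bibitem{BLT} C.~P.~Burgess, H.~M.~Lee and M.~Trott, arXiv:0902.4465.
\bibitem{BE} J.~L.~F.~Barb\'on and J.~R.~Espinosa, arXiv:0903.0355.
\bibitem{Hertzberg} M.~P.~Hertzberg, arXiv:1002.2995.
\bibitem{BMSS} F.~Bezrukov, A.~Magnin, M.~Shaposhnikov and S.~Sibiryakov, arXiv:1008.5157.
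\bibitem{EJMN} Y.~Ema, R.~Jinno, K.~Mukaida and K.~Nakayama, arXiv:1609.05209.
\bibitem{HHMN} M.~He, M.~Hong, K.~Mukaida and T.~Nishiki, ``Revisiting unitarity of single scalar field with non-minimal coupling,'' arXiv:2603.06296.
\bibitem{SHK} T.~Steingasser, M.~P.~Hertzberg and D.~I.~Kaiser, ``Precision unitarity calculations in inflationary models,'' arXiv:2505.20386.
\bibitem{FR} A.~Falkowski and R.~Rattazzi, ``Which EFT,'' arXiv:1902.05936.
\bibitem{CL} S.~Chang and M.~A.~Luty, ``The Higgs trilinear coupling and the scale of new physics,'' arXiv:1902.05556.
\bibitem{CCLS} T.~Cohen, N.~Craig, X.~Lu and D.~Sutherland, ``Unitarity violation and the geometry of Higgs EFTs,'' arXiv:2108.03240.
\bibitem{EMV} Y.~Ema, K.~Mukaida and J.~van de Vis, arXiv:2002.11739.
\bibitem{DUZ} L.~Del Grosso, A.~Urbano and M.~Ziccolella, arXiv:2607.09808.
\bibitem{ACCL} F.~Abu-Ajamieh, S.~Chang, M.~Chen and M.~A.~Luty, arXiv:2009.11293.
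\bibitem{KL} R.~Kallosh and A.~Linde, arXiv:1306.5220.
\bibitem{CWZ} S.~Coleman, J.~Wess and B.~Zumino, Phys.\ Rev.\ 177 (1969) 2239.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
\bibitem{LMY} O.~Lebedev, Y.~Mambrini and J.-H.~Yoon, arXiv:2305.05682.
\bibitem{Foschi} D.~Foschi, J.\ Eur.\ Math.\ Soc.\ 9 (2007) 739.
\bibitem{AFS} I.~Ya.~Aref'eva, A.~A.~Slavnov and L.~D.~Faddeev, Theor.\ Math.\ Phys.\ 21 (1974) 1165.
\bibitem{KRS} C.~E.~Kenig, A.~Ruiz and C.~D.~Sogge, Duke Math.\ J.\ 55 (1987) 329.
\end{thebibliography}

\end{document}
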